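# Spherical design curves: length bounds uniform in degree and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_t$ be the dimension of the space of polynomials of degree at most $t$ on $S^d$. For all $d\ge3$ and $t\ge1$ we construct smooth simple $t$-design curves of every length $L\ge Cd^7D_t/t$, where $C$ is absolute. The curves also satisfy a sampling inequality with absolute constants, and among such curves the threshold is optimal up to a power of $d$. We also improve the best known lower bound for arbitrary design curves. When $d\to\infty$ and $t/d\to\infty$, the minimal length lies between $((2-o(1))t/d)^{d-1}$ and $((e+o(1))t/d)^{d-1}$. As a by-product, spherical $t$-designs with $N$ points exist for all $N\ge Cd^9D_t$.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on $S^d$. Let $\Pi_t$ be the space of real polynomials of degree at most $t$ restricted to $S^d$, and put
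$$D_t=\dim\Pi_t=\binom{t+d}{d}+\binom{t+d-1}{d}.$$
A closed rectifiable curve $\gamma$ of length $L>0$ is a *$t$-design curve* if
$$\frac1L\int_\gamma f=\int f\,d\sigma\qquad(f\in\Pi_t),$$
where $\int_\gamma$ is the arclength integral. Let $L_d(t)$ be the infimum of the lengths of such curves. Norms are taken with respect to $\sigma$. The letters $c,C$ without subscripts denote positive **absolute** constants, which may change from line to line.

### Previous results

Ehler and Gröchenig [EG] introduced design curves. They proved $L_d(t)\ge c_dt^{d-1}$, $L_2(t)\le Ct$, and $L_d(t)\le C_dt^{d(d-1)/2}$. Lindblad [Li] proved $L_3(t)\le Ct^2$.

The best upper bound is due to Ehler [E]: smooth simple $t$-design curves exist for every length $L\ge C_dt^{d-1}$, with an unspecified constant $C_d$. He also proves the analogue on closed manifolds.

The best lower bound is due to King and Mixon [KM]. It gives
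$$L_d(t)\ge \frac{\pi}{2^{d-2}d!}\sqrt{\frac{d+2}{3}}\;t^{d-1}.\tag{1}$$

So the order in $t$ is known for each fixed $d$. These results leave open the size of the constant, and the behaviour of $L_d(t)$ when $d$ and $t$ both grow.

### New results

**Theorem 1.** Let $d\ge3$, $t\ge1$ and $L\ge Cd^7D_t/t$. Then there is a $C^\infty$ embedded closed $t$-design curve $\gamma\subset S^d$ of length $L$ which also satisfies
$$\tfrac13\|f\|_1\le\frac1L\int_\gamma|f|\le2\|f\|_1\qquad(f\in\Pi_t).\tag{2}$$
Conversely, every closed rectifiable curve satisfying (2) has length $L\ge (D_t-1)/(6d^2t)$.

For $t\ge d^2$ we have $D_t\le 2e\,t^d/d!$. In this range the constant in Ehler's theorem on the sphere may therefore be taken to be
$$C_d=Cd^7/d!.$$

**Theorem 2.** Let $d\ge2$ and $\nu=(d-1)/2$, and let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. If $t+1\ge4j_\nu/\pi$, then
$$L_d(t)\ge2\pi\Big(\frac{t+1}{j_\nu}\Big)^{d-1}.$$

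Compared with (1), the leading constant rises from $1.81\ldots$ to $2$ on $S^2$, and from $0.33\ldots$ to $0.42\ldots$ on $S^3$. As $d\to\infty$ it rises by a factor $(4/e+o(1))^d$.

**Corollary 3.** For all $d\ge2$ and $t\ge1$,
$$c\,(1+t/d)\le L_d(t)^{1/(d-1)}\le C\,(1+t/d).$$
If $d\to\infty$ and $t/d\to\infty$, then
$$(2-o(1))\,\frac td\le L_d(t)^{1/(d-1)}\le(e+o(1))\,\frac td.$$

The construction also gives a result on classical designs.

**Theorem 4.** For $d\ge3$, $t\ge1$ and every integer $N\ge Cd^9D_t$, there is a spherical $t$-design in $S^d$ with exactly $N$ points.

For comparison, Bondarenko, Radchenko and Viazovska [BRV] require $N\ge C_dt^d$, and Kane's bound for general homogeneous spaces [K] is of order $D_t^2$. For fixed $t$ and $d\to\infty$, Dillon [D] constructs smaller designs.

We have not optimized the exponents $7$ and $9$. We do not close the gap between $2$ and $e$ for design curves that are not required to satisfy (2).

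### Method and credit

The proofs in [BRV] and [E] use cells on which polynomials oscillate little. This is expensive in high dimension: a partition into cells of diameter $1/t$ has at least $t^d$ cells, whereas $D_t\sim2t^d/d!$. We instead choose random nodes and paths in much larger caps. We control each cap separately in a localized norm, which avoids the factor $\log t$ of global random sampling.

Several ingredients come from earlier work.

- Adjusting local detours by Brouwer's theorem is Ehler's mechanism [E], which builds on [BRV].
- Symmetrization and contraction are used for $L^1$ sampling as in Talagrand [T] and Cohen–Peng [CP].
- Joining caps along a spanning tree appears in [EG].
- The passage from a curve to a point design follows Kane [K].
- Lower bounds like the converse in Theorem 1 are due to Ehler and Gröchenig; see the account in [KM, §2]. We include a short proof.
- Theorem 2 adapts Yudin's linear programming bound [Y] to curves by an Abel inversion.

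## 2. Preliminaries

Let $B(x,r)$ be the closed cap of geodesic radius $r$, and let $V(r)$ be its measure, with $V(r)=1$ for $r\ge\pi$. Since $\sin\theta/\theta$ decreases on $(0,\pi]$, the ratio $V(r)/r^d$ is nonincreasing. In particular $V(r)\ge(r/\pi)^d$ for $r\le\pi$.

The formula for $D_t$ gives $D_t\ge(t/d)^d$, and $D_T\le(T/t)^dD_t$ for $T\ge t$.

The reproducing kernel $K$ of $\Pi_T$ satisfies
$$|K(x,y)|\le K(x,x)=\int K(x,z)^2\,d\sigma(z)=D_T.$$
Hence $\|g\|_\infty\le D_T\|g\|_1$ on $\Pi_T$. By Bernstein's inequality on great circles, each $g\in\Pi_T$ has Lipschitz constant at most $T\|g\|_\infty$. We write $f_\pm=\max(\pm f,0)$.

We use the following known results.

**(A) Coverings** (Böröczky–Wintsche [BW]). For $d\ge3$ and $0<\delta<\pi/2$, the sphere $S^d$ can be covered by caps of radius $\delta$ so that no point lies in more than $m:=400\,d\log d$ caps.

**(B) Symmetrization and contraction** ([LT, Lemma 6.3 and Theorem 4.12]). Let $Z_j(g)$ be independent bounded random processes, continuous on a compact metric index set. Let $\varepsilon_j$ be independent random signs, independent of the $Z_j$. If $\varphi$ is $1$-Lipschitz and $\varphi(0)=0$, then
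$$\mathbb E\sup_g\Big|\sum_j\big(\varphi(Z_j(g))-\mathbb E\varphi(Z_j(g))\big)\Big|\le4\,\mathbb E\sup_g\Big|\sum_j\varepsilon_jZ_j(g)\Big|.$$

**(C) Brouwer's theorem.** Let $E$ be a finite-dimensional real normed space. Let $\Phi$ be a continuous map from its closed unit ball to $E^*$. If $\Phi(f)(f)>0$ whenever $\|f\|=1$, then $\Phi$ has a zero.

**(D) Whitney's theorem.** For $d\ge3$, smooth embeddings are $C^1$-dense among smooth maps $S^1\to S^d$.

**Lemma 5.** If a curve $\gamma$ satisfies $\int_\gamma|f|\le\Lambda\|f\|_1$ on $\Pi_t$, then $\int_\gamma|\nabla f|\le d^2t\Lambda\|f\|_1$ on $\Pi_t$.

*Proof.* The operators $R_{ik}=x_i\partial_k-x_k\partial_i$ preserve $\Pi_t$, and the spherical gradient satisfies $|\nabla f|^2=\sum_{i<k}(R_{ik}f)^2$. Bernstein's $L^1$ inequality for trigonometric polynomials, applied on each rotation orbit, gives $\|R_{ik}f\|_1\le t\|f\|_1$. Sum over the $\binom{d+1}2\le d^2$ pairs. ∎

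## 3. Random sampling in a small region

**Lemma 6.** Let $T\ge1$ be an integer, and let $b>0$ and $\kappa\ge1$. Suppose that
$$b\le e^\kappa V\big(\tfrac1{2T}\big),\qquad n\ge\kappa bD_T.$$
Let $(X_j,w_j)$ be at most $n$ independent random pairs in $S^d\times[0,1]$ such that
$$\mathbb E[w_jh(X_j)]\le b^{-1}\int h\,d\sigma\quad\text{for all measurable }h\ge0.$$
Let $\varphi(u)=u_+$ or $\varphi(u)=|u|$. Then
$$\mathbb E\sup_{g\in\Pi_T,\ \|g\|_1\le1}\ \frac bn\Big|\sum_j\Big(w_j\varphi(g(X_j))-\mathbb E\big[w_j\varphi(g(X_j))\big]\Big)\Big|\le32\sqrt{\frac{\kappa bD_T}{n}}.$$

*Proof.* Put $P(y)=\sum_j\varepsilon_jw_jK(X_j,y)$. We have $w\varphi(u)=\varphi(wu)$ for $w\ge0$, and $\sum_j\varepsilon_jw_jg(X_j)=\int gP\,d\sigma$. By (B), the left side is at most $4(b/n)\,\mathbb E\|P\|_\infty$.

Let $S(y)=\sum_j\mathbb E[w_j^2K(X_j,y)^2]$. The hypothesis on the pairs and the bound $w_j\le1$ give
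$$S(y)\le nD_T/b,\qquad\int S\,d\sigma\le nD_T.$$
Set $\beta=\sqrt{\kappa b/(nD_T)}$. Then $\beta D_T\le1$ and $\beta^2S\le\kappa$. Since $\cosh u\le1+u^2$ for $|u|\le1$, independence and symmetry give
$$\mathbb E\cosh(\beta P(y))=\prod_j\mathbb E\cosh\big(\beta w_jK(X_j,y)\big)\le e^{\beta^2S(y)}\le1+e^\kappa\beta^2S(y).$$
Integrating over $y$,
$$\mathbb E\int(\cosh(\beta P)-1)\,d\sigma\le\kappa be^\kappa.$$

By Bernstein's inequality, $|P|\ge\|P\|_\infty/2$ on some cap of radius $1/(2T)$. Therefore
$$\mathbb E\cosh(\beta\|P\|_\infty/2)\le1+\kappa e^{2\kappa}.$$
Jensen's inequality now yields
$$\exp(\beta\,\mathbb E\|P\|_\infty/2)\le2+2\kappa e^{2\kappa}\le e^{4\kappa}.$$
Thus $\mathbb E\|P\|_\infty\le8\kappa/\beta$, which is the required bound. ∎

## 4. Localizing polynomials

**Lemma 7.** Let $d\ge3$ and $t\ge1$. There exist radii $0<\rho\le\delta\le\pi/2$, an integer $T\in[t,(1+1/d)t]$, finitely many caps $B_i=B(z_i,\delta)$, and polynomials $q_i\in\Pi_{T-t}$ such that:

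1. the $B_i$ cover $S^d$ with multiplicity at most $m$;
2. $q_i\ge0$ everywhere, $q_i\ge1$ on $B(z_i,\delta+2\rho)$, and $\sum_iq_i\le16m$;
3. $\pi/2\le t\delta\le Cd^{5/2}$ and $D_tV(\rho)\ge1$.

*Proof.* If $t\le10^5d^{5/2}$, take two opposite hemispheres, $\rho=\delta=\pi/2$, $T=t$ and $q_i=1$.

Otherwise put
$$p=\Big\lfloor\frac t{100d^2}\Big\rfloor,\quad T=t+d(p-1),\quad\theta_0=\frac{8\pi}p,\quad\delta=4\sqrt d\,\theta_0,\quad\rho=\frac{\pi d}t.$$
Then $T-t\le t/(100d)$ and $\rho\le\delta\le6400\pi d^{5/2}/t<1$. Also $D_tV(\rho)\ge(t/d)^d(d/t)^d=1$. This proves (3). Choose the caps by (A), so that (1) holds.

*A concentrated kernel.* Consider
$$k(\theta)=\Big(\frac{\sin(p\theta/2)}{p\sin(\theta/2)}\Big)^{2d}.$$
This is a nonnegative polynomial of degree $T-t$ in $\cos\theta$. We have $k(\theta)\ge(2/\pi)^{2d}$ on $[0,\pi/p]$, and $k(\theta)\le(\pi/(p\theta))^{2d}$ on $(0,\pi]$. Hence
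$$\int_0^{\pi/p}k(\theta)\sin^{d-1}\theta\,d\theta\ge\Big(\frac2\pi\Big)^{3d}\frac{(\pi/p)^d}d,\qquad\int_{\theta_0}^\pi k(\theta)\sin^{d-1}\theta\,d\theta\le8^{-d}\frac{(\pi/p)^d}d.$$
The second bound divided by the first is $(\pi^3/64)^d<1/4$. So the probability measure $\mu_y$ proportional to $k(\operatorname{dist}(x,y))\,d\sigma(x)$ gives mass at least $3/4$ to $B(y,\theta_0)$.

Put $u_i(y)=\mu_y(B_i)$. Then $u_i\in\Pi_{T-t}$, $0\le u_i\le1$, and $\sum_iu_i\le m$.

*Claim: $u_i\ge3/16$ on $B_i$.* Fix $y\in B_i$ and $0<\theta\le\theta_0$. Let $x=y\cos\theta+\omega\sin\theta$, where $\omega$ is a uniform unit tangent vector at $y$. It suffices to show that $x\in B_i$ with probability at least $1/4$.

Let $\alpha=\operatorname{dist}(y,z_i)$. If $\alpha\le\delta/2$, then $x\in B_i$ always. Otherwise
$$x\cdot z_i=\cos\theta\cos\alpha+\omega_1\sin\theta\sin\alpha,$$
where $\omega_1$ is the component of $\omega$ toward $z_i$. Thus $x\in B_i$ whenever $\omega_1\ge\tan(\theta/2)\cot\alpha$. This threshold is at most $2\theta_0/\delta=1/(2\sqrt d)$. For $d\ge3$ the density of $\omega_1$ is symmetric and bounded by
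$$\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\le\frac{\sqrt d}2.$$
So the probability is at least $1/2-1/4$, and the claim follows.

By Bernstein's inequality, $u_i$ changes by at most $2\rho(T-t)\le2\pi/100<1/8$ over a distance $2\rho$. Hence $q_i=16u_i$ satisfies property (2). ∎

## 5. A short curve through a sampling set

We first need paths whose expected arclength measure is spread evenly over a cap.

**Lemma 8.** Let $B$ be a cap of radius $\delta\le\pi/2$ and measure $b$. Almost every pair $x,x'\in B$ can be joined by a piecewise smooth path $\mathcal P(x,x')\subset B$ of length at most $6\delta$, with the following property. If $X,X'$ are independent and uniform in $B$, and $h\ge0$, then
$$\mathbb E\int_{\mathcal P(X,X')}h\le\frac{6\delta}b\int_Bh\,d\sigma.$$

*Proof.* Use polar coordinates $x=(\theta,\omega)$ and $x'=(\theta',\omega')$ about the centre of $B$. First keep $\theta$ fixed and move $\omega$ to $\omega'$ along the shortest arc in $S^{d-1}$. Then move radially to $x'$. The total length is at most $(\pi+1)\delta$.

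Parametrize the first part by $[0,1]$ at constant speed. The speed is at most $\pi\delta$. By rotational symmetry, the position at each fixed time is uniform in $B$. So this part contributes at most $(\pi\delta/b)\int_Bh\,d\sigma$.

In the second part, $\omega'$ is uniform and independent of $(\theta,\theta')$. The radius $u$ is crossed with probability at most $2V(u)/b$. Since $V'$ increases on $[0,\pi/2]$, this probability is at most $2\delta V'(u)/b$. So this part contributes at most $(2\delta/b)\int_Bh\,d\sigma$. ∎

**Proposition 9.** Let $d\ge3$ and $t\ge1$. There exist a smooth embedded closed curve $\Gamma\subset S^d$, distinct points $x_1,\dots,x_M\in\Gamma$, weights $v_j>0$, and a number $\Lambda\le Cd^7D_t/t$ such that, for all $f\in\Pi_t$,
$$\Big|\sum_jv_jf_+(x_j)-\int f_+\,d\sigma\Big|\le\tfrac18\|f\|_1,\tag{3}$$
$$\int_\Gamma|f|\le\Lambda\|f\|_1.\tag{4}$$

*Proof.* Take the objects of Lemma 7. Put
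$$b=V(\delta),\qquad\kappa=d\log(2T\delta),\qquad n=\lceil2^{30}m^2\kappa bD_T\rceil.$$
Then $d\le\kappa\le Cd\log d$. The monotonicity of $V(r)/r^d$ gives $b\le e^\kappa V(1/(2T))$. Since $bD_T\ge1$ and $D_T\le eD_t$,
$$n/b\le Cm^2\kappa D_t.\tag{5}$$
Lemma 6 applies with these parameters, and its bound is at most $\eta:=1/(1024m)$.

Let $\chi_i=1_{B_i}/\sum_k1_{B_k}$, so that $\sum_i\chi_i=1$.

**Step 1: one cap.** Fix $i$, and choose $X_1,\dots,X_n$ independently and uniformly in $B_i$. Let $\Gamma_i$ be the concatenation of the paths $\mathcal P_j=\mathcal P(X_j,X_{j+1})$ for $1\le j<n$. We show that the following three statements hold together with positive probability.

(a) For all $f\in\Pi_t$,
$$\Big|\frac bn\sum_j\chi_i(X_j)f_+(X_j)-\int\chi_if_+\,d\sigma\Big|\le4\eta\|q_if\|_1.$$

(b) For all $f\in\Pi_t$,
$$\int_{\Gamma_i}|f|\le96\,\delta\,\frac nb\,\|q_if\|_1.$$

(c) For every $k$ with $B_k\cap B_i\ne\emptyset$, some $X_j$ lies in $B(z_k,\delta+2\rho)$.

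For (a), apply Lemma 6 with $w_j=\chi_i(X_j)/q_i(X_j)$ and $g=q_if\in\Pi_T$. By Markov's inequality, (a) fails with probability at most $1/4$.

For (b), choose $Y_j$ uniformly by arclength on $\mathcal P_j$, using fresh independent randomness for each $j$. Put
$$w_j=\frac{\operatorname{length}(\mathcal P_j)}{6\delta\,q_i(Y_j)}\in[0,1].$$
Lemma 8 gives $\mathbb E[w_jh(Y_j)]\le b^{-1}\int h\,d\sigma$ for $h\ge0$. The pairs $(Y_j,w_j)$ with $j$ odd are independent, and so are those with $j$ even. Applying Lemma 6 to each class, and adding back the means, gives
$$\mathbb E\sup_{\|q_if\|_1\le1}\ \frac bn\sum_jw_j|(q_if)(Y_j)|\le2(1+\eta)\le4.$$
Given $X_1,\dots,X_n$, the conditional expectation of $\sum_jw_j|(q_if)(Y_j)|$ is $(6\delta)^{-1}\int_{\Gamma_i}|f|$. By Jensen's inequality,
$$\mathbb E\sup_{\|q_if\|_1\le1}\int_{\Gamma_i}|f|\le24\,\delta n/b.$$
So (b) fails with probability at most $1/4$.

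For (c), the caps that meet $B_i$ lie in $B(z_i,3\delta)$, so there are at most $3^dm$ of them. A point of $B_i\cap B_k$ lies in some cap of radius $\rho$ contained in $B_i$. That small cap is also contained in $B(z_k,\delta+2\rho)$. Hence (c) fails with probability at most
$$3^dm\,e^{-nV(\rho)/b}\le3^dm\,e^{-2^{30}m^2\kappa}<\tfrac14.$$

For each $i$ separately, fix an outcome satisfying (a)–(c). Call its points *nodes*, and give the node $X_j$ the weight $(b/n)\chi_i(X_j)$. Lemma 7 gives
$$\sum_i\|q_if\|_1\le16m\|f\|_1.\tag{6}$$
Summing (a) over $i$ therefore proves (3), with $1/16$ in place of $1/8$.

**Step 2: joining the caps.** The intersection graph of the $B_i$ is connected, because they form a finite closed cover of a connected space. Choose a rooted spanning tree of this graph.

Let $k$ have parent $i$. By (c), some node of $\Gamma_i$ lies in $B(z_k,\delta+2\rho)$. Join this node to $z_k$, and then $z_k$ to a node of $\Gamma_k$, by shortest geodesics. This connector has length at most $4\delta$, and $q_k\ge1$ on it. So the integral of $|f|$ over it is at most
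$$4\delta\|q_kf\|_\infty\le4\delta D_T\|q_kf\|_1\le4\delta\,\frac nb\,\|q_kf\|_1.$$

The paths and connectors are the edges of an abstract tree on the nodes. Traversing each edge twice gives a closed Lipschitz curve $\Gamma^0$ through all the nodes. By (b), (6) and (5),
$$\int_{\Gamma^0}|f|\le200\,\delta\,\frac nb\cdot16m\|f\|_1\le C\delta m^3\kappa D_t\|f\|_1\le Cd^{13/2}(\log d)^4\,\frac{D_t}t\,\|f\|_1.$$
The last coefficient is at most $Cd^7D_t/t$.

**Step 3: smoothing.** Parametrize $\Gamma^0$ by $\mathbb R/\mathbb Z$, with the nodes at distinct parameters $s_j$. Mollify, project radially to the sphere, and apply (D). This gives smooth embeddings $\Gamma$ that converge uniformly to $\Gamma^0$, with derivatives converging in $L^1$.

The unit ball of $(\Pi_t,\|\cdot\|_1)$ is uniformly bounded and equicontinuous. Hence $\int_\Gamma|f|\to\int_{\Gamma^0}|f|$ and $f(\Gamma(s_j))\to f(\Gamma^0(s_j))$, uniformly on that ball. A sufficiently close approximation, with $x_j=\Gamma(s_j)$, satisfies (3) and (4). ∎

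## 6. Proofs of Theorems 1 and 4

Take $\Gamma,x_j,v_j,\Lambda$ from Proposition 9. Applying (3) to $1$ and to $\pm f$ gives
$$\sum_jv_j\le\tfrac98,\qquad\tfrac34\|f\|_1\le\sum_jv_j|f(x_j)|\le\tfrac54\|f\|_1.\tag{7}$$
Set $\epsilon=1/100$ and
$$a_j(f)=\min\{1,f_+(x_j)/\epsilon\}.$$

### Proof of Theorem 1

Let $L\ge100\Lambda$. Choose disjoint coordinate neighbourhoods $U_j\cong(-1,1)^d$ of the points $x_j$ such that:

- $\Gamma\cap U_j$ is the first coordinate axis and has length less than $Lv_j/2$;
- $|f(x)-f(x_j)|\le\epsilon\|f\|_1$ for all $x\in U_j$ and $f\in\Pi_t$.

Replace the axis in $U_j$ by the graph $u\mapsto(u,s\zeta_j(u),0,\dots,0)$. Here $s\in[0,1]$, and $\zeta_j:(-1,1)\to(-1,1)$ is smooth with compact support. Choose $\zeta_j$ to oscillate so rapidly that the length at $s=1$ exceeds $3Lv_j/2$.

The length is continuous in $s$. Let $s''$ be the first value at which it equals $3Lv_j/2$. Let $s'$ be the last value before $s''$ at which it equals $Lv_j/2$. Reparametrize $[s',s'']$ by $a_j\in[0,1]$. The length $\ell_j(a_j)$ of the new arc then satisfies
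$$\tfrac12Lv_j=\ell_j(0)\le\ell_j(a_j)\le\ell_j(1)=\tfrac32Lv_j.$$

We obtain smooth embedded closed curves $\gamma_a$, $a\in[0,1]^M$, whose line integrals depend continuously on $a$. Let $\|f\|_1=1$, and let $h=f$ or $h=|f|$. By (4) and the choice of the $U_j$,
$$\Big|\int_{\gamma_a}h-\sum_j\ell_j(a_j)h(x_j)\Big|\le\Lambda+\epsilon\cdot\tfrac32\cdot\tfrac98L\le0.03L.\tag{8}$$
By (7) and (8), $L^{-1}\int_{\gamma_a}|f|$ lies in $[\tfrac38-0.03,\ \tfrac{15}8+0.03]$. So every $\gamma_a$ satisfies the inequalities in (2), with the prescribed number $L$.

Now take $a=a(f)$. Checking the cases $f(x_j)\le0$, $0<f(x_j)<\epsilon$ and $f(x_j)\ge\epsilon$ gives
$$\ell_j(a_j(f))f(x_j)\ge Lv_j\big(\tfrac32f_+(x_j)-\tfrac12f_-(x_j)-\epsilon\big).$$
Note that $\tfrac32f_+-\tfrac12f_-=f+\tfrac12|f|$. Using (3) for $\pm f$, and then (8), we get for $\|f\|_1=1$
$$\frac1L\int_{\gamma_{a(f)}}f\ge\int f\,d\sigma+\tfrac12-\tfrac14-\tfrac98\epsilon-0.03>\int f\,d\sigma.$$

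Apply (C) on $(\Pi_t,\|\cdot\|_1)$ to
$$\Phi(f)(g)=\int_{\gamma_{a(f)}}g-L\int g\,d\sigma.$$
It gives a curve $\gamma=\gamma_a$ with $\int_\gamma g=L\int g\,d\sigma$ for all $g\in\Pi_t$. Taking $g=1$ shows that its length is $L$. This proves existence.

For the converse, let $\gamma$ have length $L$ and satisfy (2). Cut it into $D_t-1$ arcs of equal length. Some $f\in\Pi_t$ with $\|f\|_1=1$ vanishes at all their starting points. On each arc, $|f|$ is bounded by the integral of $|\nabla f|$ over that arc. By (2) and Lemma 5,
$$\frac L3\le\int_\gamma|f|\le\frac L{D_t-1}\int_\gamma|\nabla f|\le\frac{2d^2tL^2}{D_t-1}.$$
This is the claimed lower bound. ∎

### Proof of Theorem 4

Parametrize $\Gamma$ by $[0,1]$. Let $p_j$ be a bounded probability density supported on a small parameter interval at $x_j$, on which $|f\circ\Gamma-f(x_j)|\le\epsilon\|f\|_1$ for all $f\in\Pi_t$.

Let $E\subset\Pi_t$ be the subspace of mean-zero polynomials. For $f\in E$ define the strictly positive probability density
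$$p_f=Z_f^{-1}\Big(\frac\epsilon{D_t}+\sum_jv_ja_j(f)p_j\Big).$$
By (7), the normalizing constant satisfies $Z_f\le5/4$.

Suppose $\|f\|_1=1$. Then $\|f\|_\infty\le D_t$ and $\int f_+\,d\sigma=1/2$. So (3) gives $\sum_jv_jf_+(x_j)\ge3/8$, and therefore
$$\int_0^1(f\circ\Gamma)\,p_f\ge\tfrac45\big(\tfrac38-\tfrac98\cdot2\epsilon-\epsilon\big)>\tfrac14.$$

For $1\le k\le N$, let $s_k(f)$ be the $(k-\frac12)/N$ quantile of $p_f$. These are distinct points of $(0,1)$, and they depend continuously on $f$. Split $[0,1]$ into $N$ intervals of $p_f$-mass $1/N$; the $k$-th contains $s_k(f)$. By Lemma 5, for $\|f\|_1=1$,
$$\Big|\frac1N\sum_kf(\Gamma(s_k(f)))-\int_0^1(f\circ\Gamma)\,p_f\Big|\le\frac1N\int_\Gamma|\nabla f|\le\frac{d^2t\Lambda}N.$$

If $N\ge4d^2t\Lambda$, then (C) applies on $E$ to $\Phi(f)(g)=\sum_kg(\Gamma(s_k(f)))$. A zero of $\Phi$ gives a $t$-design of $N$ distinct points. ∎

## 7. Proof of Theorem 2

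For a function $h$ on $[0,\pi]$ and a measure $\mu$ on $S^d$, write
$$(h*\mu)(x)=\int h(\operatorname{dist}(x,y))\,d\mu(y).$$
Functions on $S^d$ are regarded as densities with respect to $\sigma$, and $h$ is also regarded as a zonal function about a fixed pole. By the Funk–Hecke formula, convolution with an integrable $h$ multiplies spherical harmonics of degree $k$ by a number $\hat h_k$. In particular $\hat h_0=\int h\,d\sigma$.

Let $\lambda_k=k(k+d-1)$ be the eigenvalues of $-\Delta$, and put $\lambda=\lambda_{t+1}=(t+1)(t+d)$.

Fix a great circle $G$. Let $\tau$ be arclength measure on $G$, and let $u(x)=\operatorname{dist}(x,G)$. Then $\sigma\{u<r\}=\sin^{d-1}r$ for $r\le\pi/2$. On functions of $u$, the Laplacian is
$$\Delta g=w^{-1}(wg')',\qquad w(u)=\sin^{d-2}u\,\cos u.$$

**Step 1: a function on a tube.** The function
$$H(u)={}_2F_1\Big(-\frac{t+1}2,\frac{t+d}2;\frac{d-1}2;\sin^2u\Big)$$
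is smooth on $\{u<\pi/2\}\subset S^d$ and solves $(\Delta+\lambda)H=0$. As $u\to0$ we have $H'(u)\sim-\lambda u/(d-1)$.

We claim that $H'$ has a first positive zero $r$, and that
$$r<u_0:=\frac{j_\nu}{t+1}\le\frac\pi4.\tag{9}$$

Differentiating the equation for $H$ shows that $y=-\sqrt w\,H'$ satisfies $y''+Qy=0$, where
$$Q=\lambda+\nu^2-\frac{\nu^2-1/4}{\sin^2u}-\frac3{4\cos^2u}.$$
On $(0,\pi/4]$ we have $\sin^{-2}u\le u^{-2}+1$ and $\cos^{-2}u\le2$. Hence
$$Q\ge\lambda-\frac54-\frac{\nu^2-1/4}{u^2}>Q_0:=(t+1)^2-\frac{\nu^2-1/4}{u^2}.$$

The function $z=\sqrt u\,J_\nu((t+1)u)$ solves $z''+Q_0z=0$. It is positive on $(0,u_0)$ and vanishes at $u_0$. Suppose that $y>0$ on $(0,u_0)$. The Wronskian $W=y'z-yz'$ is $O(u^{2\nu})$ at $0$, and $W'=(Q_0-Q)yz<0$. So $W(u_0)<0$. But $W(u_0)=-y(u_0)z'(u_0)\ge0$. This contradiction proves (9).

We have $H'<0$ on $(0,r)$ and $H'(r)=0$, so $-\lambda H(r)=H''(r)\ge0$. Uniqueness for the differential equation excludes $H(r)=0$. Thus $H(r)<0$. Define
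$$g(u)=\frac1\lambda\Big(1-\frac{H(u)}{H(r)}\Big)\quad(u\le r),\qquad g(u)=0\quad(u>r).$$
Then $g$ is nonincreasing, $g(0)>0$, and $g(r)=g'(r)=0$. Consequently, in the sense of distributions on $S^d$,
$$(\Delta+\lambda)g=1_{\{u<r\}}.\tag{10}$$

**Step 2: Abel inversion.** For $0<a\le r$ put
$$h_a(\theta)=\frac{\cos\theta}{\pi\sqrt{\cos^2\theta-\cos^2a}}\quad(\theta<a),\qquad h_a(\theta)=0\quad(\theta\ge a).$$
These kernels are integrable. Let $x$ have distance $u$ from $G$. Its distance $\theta$ to the point of $G$ with arclength parameter $s$, measured from a nearest point, satisfies $\cos\theta=\cos u\cos s$. If $u<a$, the substitution $v=\cos u\sin s$ gives
$$(h_a*\tau)(x)=\frac1\pi\int_{-A}^A\frac{dv}{\sqrt{A^2-v^2}}=1,\qquad A^2=\cos^2u-\cos^2a.$$
Hence $h_a*\tau=1_{\{u<a\}}$.

Set
$$h=h_r,\qquad\psi=\int_0^r(-g'(a))\,h_a\,da.$$
Both kernels are nonnegative and supported in $[0,r]$, and
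$$h*\tau=1_{\{u<r\}},\qquad\psi*\tau=g.\tag{11}$$
Integrating (11) over the sphere gives $2\pi\hat h_0=\sin^{d-1}r$ and $\hat\psi_0>0$.

The kernel $\psi$ is continuous. To see this, write $g(u)=\tilde g(\sin^2u)$, where $\tilde g\in C^1[0,\infty)$ vanishes beyond $\sin^2r$. Then for $\theta\le\pi/2$,
$$\psi(\theta)=-\frac{2\cos\theta}\pi\int_0^\infty\tilde g'(\sin^2\theta+v^2)\,dv.$$

Consider the zonal distribution $R=(\Delta+\lambda)\psi-h$. By (10) and (11), $R*\tau=0$. The measure $\tau$ has a nonzero component in every even degree, because an even zonal harmonic with pole orthogonal to $G$ is a nonzero constant on $G$. So $\hat R_k=0$ for all even $k$, and $R$ is odd under $x\mapsto-x$. The support of $R$ lies in an open hemisphere, so $R=0$. Therefore
$$\hat h_k=(\lambda-\lambda_k)\hat\psi_k\qquad\text{for all }k.$$

**Step 3: the test kernel.** Let $F=\psi*h$. This kernel is continuous and nonnegative, and it is supported in $[0,2r]\subset[0,\pi/2)$. Moreover,
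$$\hat F_k=(\lambda-\lambda_k)\hat\psi_k^2\le0\quad(k>t),\qquad\hat F_0=\hat\psi_0\,\frac{\sin^{d-1}r}{2\pi}.\tag{12}$$
For $x_0\in G$, the open cap of radius $r$ about $x_0$ lies in $\{u<r\}$. Hence
$$2\int_0^\pi F(\theta)\,d\theta=(F*\tau)(x_0)=(\psi*1_{\{u<r\}})(x_0)=\hat\psi_0.\tag{13}$$

**Step 4: comparison.** Let $\gamma$ be a $t$-design curve of length $L$. Let $\mu$ be its normalized arclength measure, and let $\mu_k$ be the degree-$k$ component of $\mu$. Then $\mu_0=1$, and $\mu_k=0$ for $1\le k\le t$. The Poisson means of the continuous function $F$ converge uniformly, so (12) gives
$$\iint F(\operatorname{dist}(x,y))\,d\mu(x)\,d\mu(y)=\lim_{s\uparrow1}\sum_ks^k\hat F_k\|\mu_k\|_2^2\le\hat F_0.\tag{14}$$

Fix a point $x$ of $\gamma$. Since $\int x\cdot y\,d\mu(y)=0$, the curve contains a point at distance at least $\pi/2$ from $x$. These two points divide the parameter circle into two arcs. On each arc the distance $\theta(s)$ from $x$ is $1$-Lipschitz in arclength, and it runs from $0$ to at least $\pi/2$. So on each arc
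$$\int F(\theta(s))\,ds\ge\Big|\int F(\theta(s))\theta'(s)\,ds\Big|=\int_0^\pi F(\theta)\,d\theta.$$

By (13), the left side of (14) is therefore at least $\hat\psi_0/L$. Comparing with (12) and using (9),
$$L\ge\frac{2\pi}{\sin^{d-1}r}\ge2\pi\Big(\frac{t+1}{j_\nu}\Big)^{d-1}.\qquad∎$$

## 8. Proof of Corollary 3

We have $D_t\le2\binom{t+d}d\le2e^d(1+t/d)^d$, and $(1+t/d)/t\le2$. So Theorem 1 gives
$$L_d(t)\le Cd^7e^d(1+t/d)^{d-1}\qquad(d\ge3).$$
For $d=2$ the same inequality follows from [EG]. This proves both upper bounds.

For the lower bounds, recall that $j_\nu/\nu\to1$ as $\nu\to\infty$. Thus $j_\nu=(\tfrac12+o(1))d$, and $j_\nu\le Cd$ for all $d\ge2$. The asymptotic lower bound now follows from Theorem 2.

For the uniform lower bound, suppose first that $t+1\ge4j_\nu/\pi$. Then $(t+1)/j_\nu\ge c(1+t/d)$, and Theorem 2 applies. Otherwise $1+t/d\le C$, and it suffices to note that $L_d(t)\ge\pi$. This holds because every $1$-design curve contains two points at distance at least $\pi/2$. ∎
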